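\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\reg}{V_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}

\title{Vector Polynomials and the Hodge Numbers of Matrix Weights\\ Associated to Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix weight attached to an irreducible module of a finite complex reflection group is a flat Hermitian form for the Knizhnik--Zamolodchikov connection. It is in general indefinite, and it polarizes a variation of Hodge structure. The Hodge filtration is found explicitly, by a recursion on the degree of vector-valued polynomials which uses only multiplication and the Dunkl operators. This determines the Hodge numbers and the signature of every irreducible representation of the Hecke algebra with parameters on the unit circle. When the standard module is irreducible they are given by a finite sum depending only on character values. For all real parameters the signature of the weight is shown to be the asymptotic signature of the contravariant form, as was known for Coxeter groups.
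\end{abstract}

\section{Introduction}

An irreducible representation $\tau$ of a finite reflection group $W$ gives rise to two Hermitian forms. One is the contravariant form on $\tau$-valued polynomials, for which the Dunkl operators are adjoint to multiplication by the coordinates. The other is the matrix weight. It is a flat form for the Knizhnik--Zamolodchikov (KZ) connection, and thus an invariant form on a representation of the Hecke algebra. For the two-dimensional representations $\tau_\ell$ of the dihedral group $I_2(m)$, Dunkl \cite{D} expressed the weight by hypergeometric functions and proved that it represents the Gaussian form. His determinant formula shows that it is definite for $|\kappa|<\ell/m$ and indefinite for $\ell/m<|\kappa|<1/2$. Shelley-Abrahamson \cite{SA} constructed the weight for all finite Coxeter groups and proved that its signature governs that of the contravariant form in high degree. This leaves the problem of computing either signature. Formulae are known for the symmetric groups \cite{Ve}, for reflection representations \cite{CHL}, and for rigid systems in one variable, where the Hodge numbers are known as well \cite{DS}. The Hodge theory of conformal blocks \cite{Go,BF} overlaps with type $A$. We know of no earlier formula covering the exceptional groups.

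This paper computes the signature for every finite complex reflection group, together with the Hodge filtration and the Hodge numbers which lie behind it. Sections~\ref{s2}--\ref{s4} are algebraic. Section~\ref{s2} splits the homogeneous polynomials into definite subspaces, Section~\ref{s3} counts their dimensions, and Section~\ref{s4} proves a stability inequality. The next two sections are analytic. In Section~\ref{s5} the inequality is used to identify the Hodge filtration. In Section~\ref{s6} the weight is obtained as a limit of reproducing kernels and the two signatures are compared. Section~\ref{s7} works out the dihedral and icosahedral cases.

Several ideas are borrowed. The basic identity \eqref{homotopy} is that of \cite{DJO,DO}, and we split it in the manner of the K\"ahler identities for variations of Hodge structure \cite{S92}. The rule of alternating signs is the one proposed by Schmid and Vilonen for reductive groups \cite{SV,DV}. The passage from a moment map equation to stability is as in \cite{Ki}; moment map metrics on modules of Cherednik algebras also occur in \cite{Gr}. The existence of some Hodge structure on the KZ system follows from an argument of Simpson \cite{S90,S92}, and the way in which we compare two filtrations is also his \cite{S10}.

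Let $V=\C^N$, with coordinates $x_i$ and product $\langle z,y\rangle=\sum z_i\bar y_i$. Let $W\subset U(N)$ be a finite group generated by its set $S$ of reflections. For each reflecting hyperplane $H$ choose a unit normal $a_H$ and put $\alpha_H=\langle\,\cdot\,,a_H\rangle$. The cyclic group fixing $H$ pointwise is $W_H$, of order $e_H$, and we write $a_s,\alpha_s$ for $a_H,\alpha_H$ when $s\in W_H\cap S$. The complement of the hyperplanes is $\reg$. Let $P=\bigoplus P_n$ be the polynomial algebra, and $d_n=\dim P_n$. Fix an irreducible unitary representation $\tau$, and a class function $\kappa$ on $S$ which is \emph{real}, meaning that $\kappa_{s^{-1}}=\overline{\kappa_s}$. The standard module is $M=P\otimes\tau$, with $(wf)(z)=\tau(w)f(w^{-1}z)$ and the commuting Dunkl operators
\[
D_if(z)=\partial_if(z)+\sum_{s\in S}\kappa_s\,(\partial_i\alpha_s)\,\tau(s)\,\frac{f(z)-f(s^{-1}z)}{\alpha_s(z)} .
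\]
The inner product of $\tau$ extends uniquely to a $W$-invariant Hermitian form $\beta$ on $M$ with $\beta(x_if,g)=\beta(f,D_ig)$; forms are linear in the first argument. The quotient $L=\bigoplus L_n$ of $M$ by the radical $J$ of $\beta$ is a simple module for the rational Cherednik algebra \cite{DO,ES}. The central element $\eps=\sum\kappa_ss$ acts on an irreducible representation $\rho$ by a real scalar $\eps_\rho$.

On $\reg$ the module $L$ becomes a $W$-equivariant vector bundle $\cV$, with fibers $\cV_z=\tau/\{f(z):f\in J\}$ and with the flat connection
\begin{equation}\label{KZ}
\nabla=d+\sum_{s\in S}\kappa_s\tau(s)\frac{d\alpha_s}{\alpha_s},\qquad\text{so that}\quad
\nabla_i=D_i+\sum_{s\in S}\kappa_s\frac{\partial_i\alpha_s}{\alpha_s}\,s .
\end{equation}
Put $k_{H,j}=\sum_{s\in W_H\cap S}\kappa_s(\det s)^{-j}$ for $j\in\mathbb Z/e_H$. The monodromy of $\cV$ on $\reg/W$ factors through the Hecke algebra, in which a generator $T$ of the braid group belonging to $H$ satisfies $\prod_j(T-e^{2\pi i(j-k_{H,j})/e_H})=0$. This algebra is finite-dimensional \cite{E}. The monodromy representation is irreducible or zero, and every irreducible representation of the Hecke algebra occurs for some $\tau$ \cite{GGOR}. By a \emph{matrix weight} we mean a nondegenerate $W$-invariant flat Hermitian form on $\cV$. It is unique up to a real factor. If $W$ is a Coxeter group and $L=M$, its restriction to the real points is a multiple of the weight of \cite{D,SA}.

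Define subspaces $F^p_n\subset L_n$ by induction on $n$. Let $F^p_0=\tau$ for $p\le0$ and $F^p_0=0$ for $p>0$. For $n\ge1$ and each irreducible $\rho$, let $F^p_n$ have the same $\rho$-isotypic component as
\begin{equation}\label{Fdef}
\begin{cases}\sum_i x_iF^p_{n-1}&\text{if } n\ge\eps_\rho-\eps_\tau,\\[3pt]
\{f\in L_n: D_if\in F^{p-1}_{n-1}\text{ for all }i\}&\text{if } n<\eps_\rho-\eps_\tau.\end{cases}
\end{equation}
We shall see that $F^p=\bigoplus_nF^p_n$ is a finite decreasing filtration by $P$-submodules. Set
\[
h^p=\lim_{n\to\infty}\frac{\dim F^p_n/F^{p+1}_n}{d_n},\qquad h(u)=\sum_ph^pu^p .
\]
The main theorem concerns the parameters with
\begin{equation}\label{window}
k_{H,j+1}\le k_{H,j}+1\qquad\text{for all }H\text{ and all }j\in\mathbb Z/e_H .
\end{equation}
For reflections of order two this reads $|\kappa_s|\le\frac12$. In general it says that the numbers $(j-k_{H,j})/e_H$ list the eigenvalues of $T$ in their order around the circle. Hence \emph{every} irreducible representation of a Hecke algebra with parameters of modulus one is, after a twist by a unitary character of the braid group, the monodromy of some $\cV$ satisfying \eqref{window}.

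\begin{theorem}\label{A}
Suppose that $\cV\ne0$ and that \eqref{window} holds. The subspaces spanned by $F^p$ in the generic fibers of $\cV$ extend to holomorphic subbundles on $\reg$. These are the Hodge filtration of a polarized complex variation of Hodge structure on $\cV$, with Hodge numbers $h^p$. The polarization is a matrix weight; it is $(-1)^p$-definite on $F^p\cap(F^{p+1})^\perp$ in each fiber.
\end{theorem}

The polynomial $h(u)$ is always determined by finitely many steps of \eqref{Fdef}. For a closed formula, define virtual characters $\Theta_j$ of $W$, with coefficients in $\mathbb Z[u]$, by
\begin{equation}\label{Theta}
\frac{\det_{V^*}(1-utw)}{\det_{V^*}(1-tw)}=1+(1-u)\sum_{j\ge1}\Theta_j(w)\,t^j .
\end{equation}
In terms of Schur functors, $\Theta_j=\sum_{k=0}^{j-1}(-u)^kS_{(j-k,1^k)}V^*$. Write $[\chi:\rho]$ for multiplicity.

\begin{theorem}\label{B}
Suppose that $\beta$ is nondegenerate on $M$. Then
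\begin{equation}\label{formula}
h(u)=\sum_{r\ge0}(u-1)^r\sum\ \dim\rho_r\prod_{i=1}^r\,[\rho_{i-1}\otimes\Theta_{n_i-n_{i-1}}:\rho_i].
\end{equation}
The inner sum is over integers $0=n_0<n_1<\dots<n_r$ and irreducible representations $\tau=\rho_0,\rho_1,\dots,\rho_r$ with $n_i<\eps_{\rho_i}-\eps_\tau$ for $1\le i\le r$.
\end{theorem}

The hypothesis holds for all $\kappa$ outside a locally finite union of hyperplanes. The last theorem needs neither this hypothesis nor \eqref{window}. The signature, $\sign$, is the number of positive squares minus the number of negative squares.

\begin{theorem}\label{C}
Let $\kappa$ be any real parameter with $\cV\ne0$. Then $\cV$ has a matrix weight $K$, and
\[
\sign K=\lim_{n\to\infty}\frac{\sign(\beta|_{L_n})}{d_n}=h(-1).
\]
\end{theorem}

For Coxeter groups the first equality is the theorem of \cite{SA}, whose proof uses integration over the real space. We do not identify the Hodge filtration with $F$ outside \eqref{window}, although the same local systems recur there. Modules with $\cV=0$ are not treated.

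\section{The form on homogeneous polynomials}\label{s2}

The definition of $D_i$ gives
\begin{equation}\label{comm}
\sum_ix_iD_i=n+\eps_\tau-\eps\ \text{ on }L_n,\qquad
[D_i,x_j]=\delta_{ij}+\sum_s\kappa_s(1-\overline{\det s})(\partial_i\alpha_s)\,x_j(a_s)\,s .
\end{equation}
Fix $n\ge1$ and an irreducible representation $\rho$. Let $C^k$ be the $\rho$-isotypic component of $L_{n-k}\otimes\Lambda^kV^*$, with the product of $\beta$ and the standard inner product. Let $\iota_j$ be the contraction adjoint to $dx_j\wedge$. The maps
\[
d=\sum D_i\otimes(dx_i\wedge):C^k\to C^{k+1},\qquad \partial=\sum x_j\otimes\iota_j:C^k\to C^{k-1}
\]
are adjoint to each other and have square zero, and $\partial C^1=C^0$. On $\Lambda V^*$ the operator $1-s$ equals $(1-\overline{\det s})\sum_{i,j}(\partial_i\alpha_s)x_j(a_s)\,dx_i\wedge\iota_j$. Thus \eqref{comm} implies
\begin{equation}\label{homotopy}
d\partial+\partial d=E,\qquad\text{where }E=n+\eps_\tau-\eps_\rho .
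\end{equation}

\begin{proposition}\label{split}
There are $W$-stable $\beta$-orthogonal decompositions $L_n=\bigoplus_{p\ge0}L^p_n$, with $L_0=L_0^0$, such that $(-1)^p\beta$ is positive definite on $L^p_n$ and $x_iL^p_{n-1}\subset L^p_n+L^{p+1}_n$.
\end{proposition}

\begin{proof}
Suppose the decompositions have been found in degrees less than $n$, and fix $\rho$. Call $p$ the \emph{level}. The spaces $C^k$, $k\ge1$, are graded by level. Changing the sign of $\beta$ on the odd levels gives an inner product $(\cdot,\cdot)$, whose adjoints are denoted by $*$. On $C^k$, $k\ge2$, we have $\partial=\partial_0+\partial_1$, where $\partial_j$ raises the level by $j$. Hence $d=\partial_0^*-\partial_1^*$ on $C^k$ for $k\ge1$. Put $\Delta_j=\partial_j\partial_j^*+\partial_j^*\partial_j$. Separating levels in $\partial^2=0$ gives $\partial_0^2=\partial_1^2=0$ on $C^3$. Doing so in \eqref{homotopy} gives, on $C^k$ for $k\ge2$,
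\begin{equation}\label{kahler}
\partial_0\partial_1^*+\partial_1^*\partial_0=0,\qquad\partial_1\partial_0^*+\partial_0^*\partial_1=0,\qquad\Delta_0-\Delta_1=E .
\end{equation}
Let $Z\subset C^1$ and $Y\subset C^2$ be the common kernels of $\partial_0^*$ and $\partial_1^*$. They are graded, and
\begin{equation}\label{ZY}
C^{1,p}=Z^p+\partial_0C^{2,p}+\partial_1C^{2,p-1},\qquad C^{2,p}=Y^p+\partial_0C^{3,p}+\partial_1C^{3,p-1}.
\end{equation}
For $b\in C^2$ put $\mu b=\partial\partial_0b=-\partial\partial_1b\in C^0$. The map $\mu$ kills $\partial_0C^3$ and $\partial_1C^3$, so $\mu C^{2,p}=\mu Y^p$. Define
\[
C^{0,p}=\mu Y^{p-1}+\partial Z^p\quad\text{if }E\ge0,\qquad C^{0,p}=\mu Y^{p-1}+\partial Z^{p-1}\quad\text{if }E<0 .
\]
By \eqref{ZY}, $\partial C^{1,p}\subset C^{0,p}+C^{0,p+1}$. In particular these spaces span $C^0$.

By \eqref{homotopy}, $\beta(\partial a,\partial a')=E\beta(a,a')-\beta(da,da')$ for $a,a'\in C^1$. If $a,a'\in Z$ and $b\in Y$, this gives $\beta(\partial a,\partial a')=E\beta(a,a')$ and $\beta(\partial a,\mu b)=0$. If $b,b'\in Y$, then \eqref{kahler} gives $d\partial_0b=\Delta_0b$, $d\partial_1b'=-\Delta_1b'$ and $\beta(\partial_0b,\partial_1b')=0$. Therefore
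\[
\beta(\mu b,\mu b')=-\beta(\partial\partial_0b,\partial\partial_1b')=-\beta(\Delta_0b,\Delta_1b').
\]
The operators $\Delta_0,\Delta_1$ preserve levels, are nonnegative, and commute, since they differ by a scalar. So $(\Delta_0b,\Delta_1b)\ge0$. It follows that the spaces $C^{0,p}$ are mutually orthogonal and that $(-1)^p\beta$ is nonnegative on $C^{0,p}$. As $\beta$ is nondegenerate on $C^0$, the sum is direct and each summand is definite. Let $L^p_n$ be the sum of the $C^{0,p}$ over all $\rho$.
\end{proof}

The identities \eqref{kahler} now hold on every $C^k$, $k\ge0$, and they imply
\begin{equation}\label{sumlap}
\Delta_0+\Delta_1=\partial\partial^*+\partial^*\partial .
\end{equation}
Write $x_i=x_i'+x_i''$, where $x_i'$ preserves the level and $x_i''$ raises it by one. Then $D_i=x_i'^*-x_i''^*$.

\begin{corollary}\label{Fsplit}
We have $F^p_n=\bigoplus_{q\ge p}L^q_n$. Thus $F^p$ is $W$-stable, $x_iF^p\subset F^p$ and $D_iF^p\subset F^{p-1}$. Moreover $F^p=0$ for large $p$.
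\end{corollary}

\begin{proof}
We use induction on $n$. As $\partial$ maps onto $C^0$, the operator \eqref{sumlap} is positive definite there. If $E\ge0$, then $\Delta_0\ge\Delta_1$, so $\Delta_0$ is positive definite and $\partial_0$ maps $C^{1,q}$ onto $C^{0,q}$ for each $q$. By descending induction on $p$, the map $\partial$ takes $\bigoplus_{q\ge p}C^{1,q}$ onto $\bigoplus_{q\ge p}C^{0,q}$. If $E<0$, then $\Delta_1$ is positive definite, so $\partial_1^*$ is injective on $C^0$. Hence, if the lowest level occurring in $f\in C^0$ is $q$, the lowest level in $df$ is $q-1$. These are the two cases of \eqref{Fdef}. For large $n$ only the first case occurs, and it creates no new levels.
\end{proof}

In particular $h^p$ is the rank of the finitely generated $P$-module $F^p/F^{p+1}$, and $h(1)$ is the rank of $\cV$.

\section{The Hodge polynomial}\label{s3}

Work with virtual characters of $W$ having coefficients in $\mathbb Z[u]$. Put
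\[
\chi(t)=\sum_{n,p}t^nu^pL^p_n,\qquad A(t)=\sum_nA_nt^n=\chi(t)\sum_k(-t)^k\Lambda^kV^* .
\]
Then $A_0=\tau$, and for $n\ge1$ the multiplicity $[A_n:\rho]$ is the Euler characteristic of the complex $(C^\bullet,\partial_0)$, counted by level and divided by $\dim\rho$. If $E>0$, then $\Delta_0$ is positive definite by \eqref{kahler}. The complex is then exact, so
\begin{equation}\label{Azero}
[A_n:\rho]=0\qquad\text{for }n\ge1,\ n>\eps_\rho-\eps_\tau .
\end{equation}
Hence $A(t)$ is a polynomial. Since $\dim\chi(t)=(1-t)^{-N}\dim A(t)$,
\begin{equation}\label{hA}
h(u)=\sum_n\dim A_n .
\end{equation}
This involves only the spaces $F^p_n$ with $n\le\max_\rho(\eps_\rho-\eps_\tau)$.

\begin{proof}[Proof of Theorem \ref{B}]
Here $L=M$ is free over $P$, so the Koszul complex $(C^\bullet,\partial)$ is exact for $n\ge1$. Thus \eqref{sumlap} is positive definite. When $E=0$ we have $\Delta_0=\Delta_1$, and therefore \eqref{Azero} also holds for $n=\eps_\rho-\eps_\tau\ge1$.

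If $E<0$, then $\Delta_1$ is positive definite and $(C^\bullet,\partial_1)$ is exact. Its differential maps $C^{k,p}$ to $C^{k-1,p+1}$. Consequently $\rho$ does not occur in the coefficient of $t^n$ in $\chi(t)\sum_k(-ut)^k\Lambda^kV^*$. This series is the product of $A(t)$ and \eqref{Theta}. So
\begin{equation}\label{rec}
[A_n:\rho]=(u-1)\sum_{j=1}^n[A_{n-j}\otimes\Theta_j:\rho]\qquad\text{for }1\le n<\eps_\rho-\eps_\tau,
\end{equation}
and $[A_n:\rho]=0$ for all other $n\ge1$. Iterating \eqref{rec} and substituting in \eqref{hA} gives \eqref{formula}.
\end{proof}

\section{A trace inequality}\label{s4}

Let $\omega=\sum_i[D_i,x_i]$. By \eqref{comm} this is an element of $\C W$ which does not depend on $\tau$. For a finitely generated graded $W$-equivariant $P$-module $X$ define
\[
\Psi_n(X)=\tr(n+\eps_\tau-\eps\,|\,X_n)-\sum_{j<n}\tr(\omega\,|\,X_j).
\]
This is additive in exact sequences. On $L$, and on any standard module, the trace of $\sum x_iD_i$ in degree $n$ equals the trace of $\sum D_ix_i=\sum x_iD_i+\omega$ in degree $n-1$. By induction it is the sum of the traces of $\omega$ in all lower degrees. With \eqref{comm} this gives
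\begin{equation}\label{PsiL}
\Psi_n(L)=0,\qquad\Psi_n(P\otimes\rho\langle\nu\rangle)=(\nu+\eps_\tau-\eps_\rho)\,d_{n-\nu}\dim\rho\quad(n\ge\nu),
\end{equation}
where $P\otimes\rho\langle\nu\rangle$ is the free module generated by $\rho$ in degree $\nu$. Every $X$ has a finite resolution by sums of such modules. Write its class as $\sum_l\pm P\otimes\rho_l\langle\nu_l\rangle$. Then
\begin{equation}\label{psi}
\psi(X):=\lim_{n\to\infty}\frac{\Psi_n(X)}{d_n}=\sum_l\pm(\nu_l+\eps_\tau-\eps_{\rho_l})\dim\rho_l .
\end{equation}

Identify $\gr L=\bigoplus F^p/F^{p+1}$ with $\bigoplus L^p_n$. The operators induced by $x_i$ and $D_i$ are $x_i'$ and $-x_i''^*$.

\begin{proposition}\label{stable}
Let $X\subset\gr L$ be a subspace which is graded by degree and by level, and is stable under $W$ and all the operators $x_i'$, $x_i''^*$. Then $\psi(\gr L/X)\le0$.
\end{proposition}

\begin{proof}
Let $\Pi_n$ be the projection of $L_n$ onto $X_n$, orthogonal for $(\cdot,\cdot)$. It commutes with $W$ and preserves levels. In the following formulae $x_i$ is the map $L_{n-1}\to L_n$, and the norm is the Hilbert--Schmidt norm. Terms which change the level have trace zero, so
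\begin{align*}
\tr(\Pi_nx_iD_i)&=\|\Pi_nx_i'\|^2-\|x_i''^*\Pi_n\|^2,\\
\tr(\Pi_{n-1}D_ix_i)&=\|x_i'\Pi_{n-1}\|^2-\|\Pi_{n-1}x_i''^*\|^2 .
\end{align*}
The hypothesis says that $x_i'\Pi_{n-1}=\Pi_nx_i'\Pi_{n-1}$ and $x_i''^*\Pi_n=\Pi_{n-1}x_i''^*\Pi_n$. Hence the first trace is at least the second. For $t_n=\sum_i\tr(\Pi_nx_iD_i)$ we obtain $t_n\ge t_{n-1}+\tr(\omega|X_{n-1})$, with $t_0=0$. By \eqref{comm}, $t_n=\tr(n+\eps_\tau-\eps|X_n)$. Thus $\Psi_n(X)\ge0$. Since $\Psi_n(\gr L)=\Psi_n(L)=0$, the assertion follows.
\end{proof}

\section{The Hodge filtration}\label{s5}

We use three groups of known results. The base is a smooth quasi-projective variety.

\smallskip\noindent(a) \cite{S90,Mo} A local system is semisimple if and only if it has a tame purely imaginary pluriharmonic metric. On an irreducible local system this metric is unique up to a constant factor. If the local monodromies at infinity have eigenvalues of modulus one, the residues of the Higgs field $\theta$ are nilpotent. When the residues are nilpotent, the conjugacy classes of the local monodromies are determined by the parabolic weights and the Jordan types of the graded residues.

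\smallskip\noindent(b) \cite{Sch,SS,De} The Hodge bundles of a polarized complex variation of Hodge structure are algebraic, for the algebraic structure with regular singularities. Near a smooth point of a boundary divisor $\alpha=0$, the Hodge norm of a flat section on a sector is $O(|\alpha|^{-\delta})$ for every $\delta>0$, uniformly in the other coordinates. A polarized variation on the whole line $\C$ is constant.

\smallskip\noindent(c) \cite[Lemma 3.2]{S88} Let $\mathcal I$ be a $\theta$-stable holomorphic subbundle of the Higgs bundle of a harmonic bundle. Let $\pi$ be the orthogonal projection onto $\mathcal I$, and $\sigma$ a nonvanishing holomorphic section of $\det\mathcal I$. For each tangent vector $\xi$,
\begin{equation}\label{CW}
\partial_\xi\bar\partial_\xi\log|\sigma|^2=\|\bar\partial_\xi\pi\|^2+\|[\theta_\xi,\pi]\|^2 .
\end{equation}

\begin{lemma}\label{exist}
If $\cV\neq0$, it underlies a $W$-invariant polarized complex variation of Hodge structure. The Hodge filtration $\cH^p$ is algebraic and invariant under $z\mapsto tz$. The Hodge norm satisfies $|f(tz)|=|t|^{n+\eps_\tau}|f(z)|$ for $f\in L_n$ and $t\in\C^\times$.
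\end{lemma}

\begin{proof}
Pull \eqref{KZ} back by a meromorphic map from a punctured disc to $\reg$. The residue is an integer combination of the Hermitian matrices $\sum_{s\in W_H\cap S}\kappa_s\tau(s)$. So all local monodromies at infinity, on $\reg/W$, have eigenvalues of modulus one. Take the metric given by (a), and replace $\theta$ by $t\theta$ with $|t|=1$. The same metric is pluriharmonic and the residues remain nilpotent. We obtain a continuous family of semisimple local systems $\cV_t$ with the same local monodromy classes as $\cV$. All of them are therefore modules for the Hecke algebra. A finite-dimensional algebra has finitely many semisimple modules of a given dimension, and their characters are distinct. Thus $\cV_t\cong\cV$ for all $t$. By uniqueness of the metric, the Higgs bundles with fields $\theta$ and $t\theta$ are isometrically isomorphic. For $t$ of infinite order, the eigenspaces of such an isomorphism form a Hodge decomposition \cite[Lemma 4.1]{S92}.

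By (b) the variation is constant along the curve $\lambda\mapsto e^\lambda z$. By \eqref{KZ}, parallel transport along this curve is multiplication by $e^{-\lambda\eps_\tau}$. This gives the homogeneity statements.
\end{proof}

Say that a vector has \emph{type} $j$ for $W_H$ if each $s\in W_H$ multiplies it by $(\det s)^{-j}$. The function $\alpha_H$ has type $1$. The next lemma is the only place where \eqref{window} is used.

\begin{lemma}\label{growth}
Assume \eqref{window}, and let $z_0$ lie on $H$ and on no other reflecting hyperplane. If $f\in L$ has type $j$ for $W_H$, then its Hodge norm is $O(|\alpha_H|^{k_{H,j}-\delta})$ near $z_0$, for every $\delta>0$.
\end{lemma}

\begin{proof}
Drop the index $H$ and use coordinates $(\alpha,z')$ with $z'\in H$. Choose a basis of $\tau$ whose elements $v$ have types $i(v)$. The $\tau$-valued holomorphic functions of type $j$ near $z_0$ form a free module over the functions of $(\alpha^e,z')$. A basis consists of the $\alpha^av$ with $0\le a<e$ and $a+i(v)\equiv j$. The operator
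\[
\alpha\nabla_{\partial/\partial\alpha}=\alpha\,\partial/\partial\alpha+\sum_{s\in W_H\cap S}\kappa_s\tau(s)+O(\alpha)
\]
preserves this module. Its matrix at $\alpha=0$ is triangular with respect to $a$, with diagonal entries $a+k_{i(v)}$. By \eqref{window} these are at least $k_j$. Pair the basis with a flat section of the dual bundle. The resulting vector solves a regular singular system in $\alpha$ whose exponents are at least $k_j$, so it is $O(|\alpha|^{k_j-\delta})$ on sectors, uniformly in $z'$. Now lift $f$ to an element of $M$ of type $j$. The coordinates of $f$ in a flat frame of $\cV$ obey the same estimate, and (b) bounds the norms of the frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The filtration $F$ is finite and $F^0$ spans $\cV$. So we may renumber $\cH$ in such a way that the elements of $F^p$ are sections of $\cH^p$ for all $p$, while for some $p$ they are not all sections of $\cH^{p+1}$. This gives a nonzero algebraic map $\varphi$ from $\gr L$ to the sections of the Higgs bundle $\gr\cV=\bigoplus\cH^p/\cH^{p+1}$. It is $P$-linear and $W$-equivariant. By \eqref{KZ}, $\nabla_i$ and $D_i$ differ on $\reg$ by an operator preserving $F$. Hence $\varphi$ carries the operator induced by $D_i$ to the Higgs field $\theta_i$. The kernel of $\varphi$ is graded by level, and by Lemma \ref{exist} it is graded by degree. Proposition \ref{stable} shows that $I=\gr L/\ker\varphi$ satisfies
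\begin{equation}\label{psiI}
\psi(I)\le0 .
\end{equation}

The module $I$ is torsion-free, of some rank $r\ge1$. It is therefore locally free outside a set of codimension two. The double dual of $\Lambda^rI$ is free of rank one; let $\sigma$ be a homogeneous generator, of degree $\nu$. Then $\varphi(\sigma)$ is a holomorphic section of $\Lambda^r\gr\cV$ on $\reg$ which is not identically zero. On a Zariski open set the image of $I$ spans a $\theta$-stable subbundle $\mathcal I$. By \eqref{CW}, $\log|\varphi(\sigma)|$ is plurisubharmonic on $\reg$.

Let $w_H$ be the trace of $\sum_{s\in W_H\cap S}\kappa_ss$ on the fiber of $I$ at a generic point $z_0\in H$. Choose elements $f_l$ of $\bigcup_pF^p$, each of a single type $j_l$ for $W_H$, whose classes in $I$ form a basis of this fiber. Then $w_H=\sum_lk_{H,j_l}$. Near $z_0$ the element $\sigma$ is a unit times the exterior product of these classes. The norm of $\varphi(f_l)$ is at most the Hodge norm of $f_l$. Put
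\[
v=\log|\varphi(\sigma)|-\sum_Hw_H\log|\alpha_H| .
\]
By Lemma \ref{growth}, $v\le C_\delta-\delta\log|\alpha_H|$ near $z_0$ for every $\delta>0$. Apply the maximum principle to $v+2\delta\log|\alpha_H|$ on small discs transverse to $H$, and let $\delta\to0$. This shows that $v$ is bounded above near $z_0$. Hence $v$ extends as a plurisubharmonic function across the generic points of each hyperplane. It then extends across the remaining set, which has codimension at least two, to all of $V$.

By Lemma \ref{exist}, $v(tz)=v(z)+c\log|t|$ with $c=\nu+r\eps_\tau-\sum_Hw_H$. Compute these quantities from a free resolution of $I$, in the notation of \eqref{psi}. The resolution remains exact on fibers wherever $I$ is locally free, so
\[
r=\sum_l\pm\dim\rho_l,\qquad\nu=\sum_l\pm\nu_l\dim\rho_l,\qquad\sum_Hw_H=\sum_l\pm\eps_{\rho_l}\dim\rho_l .
\]
Thus $c=\psi(I)$, and $c\le0$ by \eqref{psiI}. Since $v$ is bounded above on the unit ball, it is bounded above on $V$. It is therefore constant.

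Both terms on the right of \eqref{CW} now vanish. The projection $\pi$ onto $\mathcal I$ commutes with $\bar\partial$ and $\theta$. Being self-adjoint, it also commutes with the $(1,0)$-part of the Chern connection and with $\theta^*$, and hence with $\nabla$. It is nonzero and $W$-invariant. The monodromy of $\cV$ remains irreducible on a Zariski open subset of $\reg/W$, so $\pi=1$. Thus $r$ is the rank of $\cV$, which is also the rank of $\gr L$, and $\varphi$ is generically an isomorphism. It follows that $F^p$ spans $\cH^p$ at the generic point for every $p$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{A}, the monodromy representation is unitary if and only if $h(u)$ is a monomial.
\end{corollary}

\begin{proof}
The weight is definite exactly when all $p$ with $h^p\ne0$ have the same parity. In that case $\theta=0$ and each $\cH^p$ is flat. By irreducibility only one $p$ occurs.
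\end{proof}

\section{The signature of the weight}\label{s6}

In this section $\kappa$ is any real parameter with $\cV\ne0$. The second equality of Theorem \ref{C} follows from Proposition \ref{split} and Corollary \ref{Fsplit}. To prove the rest we construct the weight from the reproducing kernels of the spaces $L_n$. For the asymptotics of the scalar Dunkl kernel compare \cite{JR}; the count of eigenvalues is the usual one for Toeplitz operators \cite{BG}.

Adding to $V$ a coordinate $x_0$ fixed by $W$ replaces $L$ by $L\otimes\C[x_0]$ and changes neither side of the first equality. So we may assume that $N\ge2$ and that $W$ contains no scalar other than $1$. Let $V'\subset\reg$ be the set of vectors which are not eigenvectors of any $w\ne1$. Its complement is a finite union of proper subspaces. For $y\in V'$ and $w\ne1$ we have $|\langle y,wy\rangle|<|y|^2$. The fibers of $\cV$ are now given the quotient norm from $\tau$.

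For $y\in V'$ and $\eta\in\cV_y^*$ define $\Phi_n=\Phi_n^\eta\in L_n$ by $\beta(f,\Phi_n)=\eta(f(y))$ for $f\in L_n$. Then $D_i\Phi_n=\bar y_i\Phi_{n-1}$. By \eqref{comm} and \eqref{KZ}, for $w\in W$ and $\xi\in V$,
\begin{align}
(n+\eps_\tau)\,w\Phi_n-\sum_s\kappa_s\,sw\Phi_n&=\langle z,wy\rangle\,w\Phi_{n-1},\label{R1}\\
\nabla_\xi(w\Phi_n)-\sum_s\kappa_s\frac{\alpha_s(\xi)}{\alpha_s}\,sw\Phi_n&=\langle\xi,wy\rangle\,w\Phi_{n-1}.\label{R2}
\end{align}
Put $\gamma_n=\Gamma(n+1+\eps_\tau)$ for large $n$. By \eqref{R1} the vector $G_n=(\gamma_n(w\Phi_n)(z))_{w\in W}$ satisfies
\begin{equation}\label{Grec}
G_n=\Big(1-\frac{R}{n+\eps_\tau}\Big)^{-1}\operatorname{diag}\big(\langle z,wy\rangle\big)_{w\in W}\,G_{n-1},
\end{equation}
where $R$ is a constant matrix with zero diagonal. Starting from a fixed index $n_1$, we obtain
\begin{equation}\label{crude}
|G_n|\le Cn^C\max_w|\langle z,wy\rangle|^{n-n_1}|\eta|
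\end{equation}
for $z,y$ in compact subsets of $\reg$ and $V'$ respectively.

\begin{lemma}\label{limit}
Let $(z,y)$ range over a compact subset of $V'\times V'$ on which $|\langle z,wy\rangle|<|\langle z,y\rangle|$ for all $w\ne1$, and let $|\eta|\le1$. Write $G_n=\langle z,y\rangle^n(g_n,g_n')$, where $g_n$ is the component $w=1$. Then, uniformly,
\[
g_n'=O(n^{-1}),\qquad g_n-g_{n-1}=O(n^{-2}).
\]
In particular $g_n$ has a limit $b(z,y)\eta\in\cV_z$. Where this limit vanishes, $g_n=O(\vartheta_1^n)$ uniformly, for some $\vartheta_1<1$.
\end{lemma}

\begin{proof}
By \eqref{Grec} there is $\vartheta<1$ such that
\[
|g_n-g_{n-1}|\le\frac Cn|g'_{n-1}|+\frac C{n^2}|g_{n-1}|,\qquad
|g_n'|\le\Big(\vartheta+\frac Cn\Big)|g'_{n-1}|+\frac Cn|g_{n-1}| .
\]
Put $m_n=\max(|g_n|,cn|g_n'|)$ with $c>0$ small. For large $n$ these inequalities give $m_n\le(1+C'n^{-2})m_{n-1}$ and $|g_n-g_{n-1}|\le C'n^{-2}m_{n-1}$. This proves the estimates. If the limit is zero, summing the last inequality gives $|g_n|\le C''m_n/n$. For large $n$ it follows that $m_n=cn|g_n'|$ and $|g_n|\le cC''|g_n'|$. The second displayed inequality then shows that $g_n'$, and with it $g_n$, decays geometrically.
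\end{proof}

\begin{proposition}\label{weight}
The formula $B(\xi,\eta)=|y|^{-2\eps_\tau}\xi(b(y,y)\eta)$, for $\xi,\eta\in\cV_y^*$, defines a nondegenerate $W$-invariant flat Hermitian form on $\cV^*$.
\end{proposition}

\begin{proof}
Multiply \eqref{R2}, for $w=1$, by $\gamma_n\langle z,y\rangle^{-n}$. This gives
\[
\nabla_\xi g_n=\frac{\langle\xi,y\rangle}{\langle z,y\rangle}\big((n+\eps_\tau)g_{n-1}-ng_n\big)+O(n^{-1}).
\]
The $g_n$ are holomorphic in $z$, so we may pass to the limit. By Lemma \ref{limit}, $\langle z,y\rangle^{-\eps_\tau}b(z,y)\eta$ is flat in $z$ near $y$. The kernel $\xi(\Phi_n^\eta(z))=\beta(\Phi_n^\eta,\Phi_n^\xi)$, where $\xi\in\cV_z^*$, is Hermitian and $W$-invariant. Hence $B$ is Hermitian, flat and $W$-invariant on $V'$. It extends to $\reg$ because $\cV$ has no monodromy around $\reg\setminus V'$. By irreducibility it is nondegenerate or zero.

Suppose that $B=0$. Fix a unit vector $y\in V'$ and $\eta\ne0$. By \eqref{crude}, $\Phi=\sum\Phi_n$ is a holomorphic section of $\cV$ on $\reg$. It is not zero, since $\eta(\Phi_0)=\beta(\Phi_0,\Phi_0)>0$. By flatness $b(z,y)\eta=0$ for $z$ near $y$. Lemma \ref{limit} then gives $\vartheta_2<1$ with
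\begin{equation}\label{small}
|\Phi(z)|\le Ce^{\vartheta_2|z|}\qquad\text{for $z/|z|$ near $y$ and $|z|\geq1$.}
\end{equation}
By \eqref{R2} the vector $(w\Phi)_{w\in W}$ solves a linear first order system, so it vanishes nowhere on $\reg$. Choose $z_0$ such that none of the rays $z_0+\lambda wy$, $\lambda\ge0$, meets a reflecting hyperplane. Then $|\alpha_H(tz_0+\lambda wy)|\ge c(t+\lambda)$ for $t,\lambda\ge0$.

Take $t$ large. Choose a linear form $\zeta$ on $\cV_{tz_0}$ and $w_0\in W$ such that $|\zeta(w_0\Phi)|$ is nonzero and maximal among the $|\zeta(w\Phi)|$. Continue $\zeta$ as a flat section along the ray $tz_0+\lambda w_0y$. By \eqref{KZ} its norm grows at most polynomially. By \eqref{R2} the functions $f_w(\lambda)=\zeta(w\Phi)$ satisfy
\[
f_w'=\langle w_0y,wy\rangle f_w+O\big((t+\lambda)^{-1}\big)\max_{w'}|f_{w'}| .
\]
The coefficient $\langle w_0y,wy\rangle$ equals $1$ for $w=w_0$ and has real part less than $1$ otherwise. For $t$ large, the ratio $|f_w/f_{w_0}|$, $w\neq w_0$, is therefore strictly decreasing whenever it equals $1$ and no other such ratio exceeds $1$. So $|f_{w_0}|$ remains maximal, and consequently $|f_{w_0}(\lambda)|\ge c(1+\lambda)^{-C}e^\lambda$. A lower bound of the same form follows for $|\Phi(tw_0^{-1}z_0+\lambda y)|$. This contradicts \eqref{small}.
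\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $K$ be the form on $\cV$ dual to $B$. Let $r_+$ and $r_-$ be the numbers of positive and negative squares of $B$. We show that $\beta|_{L_n}$ has at least $(r_+-o(1))d_n$ positive squares. The same argument with opposite signs gives at least $(r_--o(1))d_n$ negative squares. Since $\dim L_n/d_n\to r_++r_-$, this will prove the theorem.

All integrals are over the unit sphere with normalized measure, and $\|\cdot\|$ is the $L^2$ norm. The reproducing kernel of $P_n$ is $d_n\langle z,y\rangle^n$. Choose an open subset of full measure in the image of $V'$ in projective space which is a disjoint union of cells. On it choose continuous sections $\xi_1,\dots,\xi_{r_+}$ of $\cV^*$ which are orthonormal for $B$ at unit vectors. Fix $\delta>0$. Let $\chi$ be a continuous function with compact support in this set, with $0\le\chi\le1$ and $\int\chi^2>1-\delta$. Regard $\chi$ and the $\xi_a$ as functions on the sphere. For $f=(f_a)\in P_n^{r_+}$ put
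\[
Tf=\int\chi(y)\sum_af_a(y)\,\Phi_n^{\xi_a(y)}\,dy\ \in L_n .
\]
For $z,y$ in the support of $\chi$ we claim that, uniformly,
\begin{equation}\label{kernel}
\gamma_n\beta\big(\Phi_n^{\xi_a(y)},\Phi_n^{\xi_{a'}(z)}\big)=\delta_{aa'}\langle z,y\rangle^n+o(1)\sum_w|\langle z,wy\rangle|^n+o(d_n^{-1}).
\end{equation}
If the line of $z$ is near that of $y$, this follows from Lemma \ref{limit} and the continuity of $b$. If it is near the line of $wy$, with $w\ne1$, it follows from $g_n'=O(n^{-1})$ and the identity $\Phi_n(z)=\tau(w)(w^{-1}\Phi_n)(w^{-1}z)$. Elsewhere both sides are exponentially small, by \eqref{crude}.

Now $\int|\langle z,y\rangle|^ndy=O(d_n^{-1})$. By Schur's test the error terms in \eqref{kernel} define operators of norm $o(d_n^{-1})$ on $L^2$. Let $Q$ be the operator on $P_n$ which multiplies by $\chi$ and projects orthogonally to $P_n$. Then
\[
\gamma_nd_n\,\beta(Tf,Tf)=\sum_a\|Qf_a\|^2+o(1)\sum_a\|f_a\|^2 .
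\]
We have $0\le Q\le1$. Since $d_n|\langle z,y\rangle|^{2n}$ is an approximate identity on projective space,
\[
\tr Q^2=\iint\chi(z)\chi(y)\,d_n^2|\langle z,y\rangle|^{2n}\,dz\,dy=d_n\Big(\int\chi^2+o(1)\Big).
\]
For large $n$, therefore, $Q$ has at least $(1-2\delta)d_n$ eigenvalues not less than $\delta$. If each $f_a$ lies in the span of the corresponding eigenvectors and $f\ne0$, then $\beta(Tf,Tf)>0$. So $\beta|_{L_n}$ has at least $(1-2\delta)r_+d_n$ positive squares, and $\delta$ is arbitrary.
\end{proof}

\section{Dihedral and icosahedral groups}\label{s7}

Let $\kappa$ be constant, with $0<\kappa<\frac12$. We evaluate \eqref{rec} in two cases, writing $1$ for the trivial representation.

First let $W=I_2(m)$ and $\tau=\tau_\ell$, with $\ell<m/2$ and $\kappa\ne\ell/m$. Here $\eps_\tau=0$, and $\eps_\rho>0$ only for $\rho=1$, for which it equals $m\kappa$. Consider $1\le j<m/2$. The multiplicity $[\Theta_j:\tau]$ is $1$ for $j=\ell$, it is $1-u$ for $j=\ell+2,\ell+4,\dots$, and it is $0$ otherwise. The multiplicity $[\Theta_j:1]$ is $1$ for even $j$ and $0$ for odd $j$. Hence $A_\ell=(u-1)\cdot1$ if $\ell<m\kappa$, and all other $A_n$ with $n\ge1$ vanish. Thus
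\[
h(u)=2\quad\text{for }\kappa<\ell/m,\qquad h(u)=1+u\quad\text{for }\kappa>\ell/m .
\]
This agrees with the sign of $\det K$ found in \cite{D}.

Next let $W$ be the icosahedral group, of type $H_3$. Let $\tau$ be the four-dimensional irreducible representation on which $-1$ acts trivially, and suppose that $15\kappa\notin\mathbb Z$, so that $L=M$. Again $\eps_\tau=0$. The positive values of $\eps_\rho$ are $15\kappa$ for $\rho=1$, then $5\kappa$ for $V$ and its Galois conjugate $\widetilde V$, and $3\kappa$ for the five-dimensional representation on which $-1$ acts trivially. The element $-1$ acts on $A_n$ by $(-1)^n$. So the only pairs $(n,\rho)$ in \eqref{rec} are $(1,V)$ and $(1,\widetilde V)$ when $\kappa>\frac15$, and $(n,1)$ with $n=2,4,6$ and $n<15\kappa$. Restricting representations of $SO(3)$ to the rotation subgroup gives $[\tau\otimes\Theta_1:V]=0$, $[\tau\otimes\Theta_1:\widetilde V]=1$, and
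\[
\begin{array}{c|ccc}
n&2&4&6\\ \hline
{[\Theta_n:\tau]}&0&1-u&2-2u+u^2\\
{[\Theta_{n-1}:\widetilde V]}&0&1&2-u
\end{array}
\]
Therefore $A_1=(u-1)\widetilde V$ for $\kappa>\frac15$, $A_2=A_4=0$, and $A_6=u(u-1)\cdot1$ for $\kappa>\frac25$. By \eqref{hA},
\[
h(u)=4,\qquad 1+3u,\qquad 1+2u+u^2
\]
on the intervals $(0,\frac15)$, $(\frac15,\frac25)$ and $(\frac25,\frac12)$ respectively. The weight is definite on the first interval and Lorentzian on the second. On the third it has signature zero, and the variation has three Hodge levels, of dimensions $1,2,1$, which the signature alone does not reveal.

\end{document}
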